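# Lines of Curvature of Complete Submanifolds associated to Grassmannian Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is not known whether hyperbolic space $H^n$ has an isometric immersion with flat normal bundle into some Euclidean space. We do not settle this question, but we prove an obstruction that holds in every dimension and codimension and needs no bound on the second fundamental form. In each of the $n$ families of lines of curvature, the principal direction or the principal normal must turn through almost a right angle on arcs of bounded coordinate length that lie arbitrarily far out. The proof evaluates the Lax connection of the $G^1_{m,n}$-system at imaginary spectral parameter, where a complete solution becomes an entire space-like graph in a pseudo-hyperbolic space. The same method shows that every flat $n$-torus in $S^{2n-1}$ has exactly $2n$ closed Ribaucour transformations and $2^n$ closed Bäcklund transformations for each non-zero real value of the parameter.

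**Contents**

1. Introduction
2. The Lax connection at imaginary parameter
3. Space-like submanifolds associated to complete solutions
4. Invariant cones
5. Turning of lines of curvature
6. Closed Ribaucour and Bäcklund transformations

## 1. Introduction

Surfaces of curvature $-1$ in $R^3$ are locally abundant. They correspond to solutions of the sine-Gordon equation, and Bäcklund transformations produce new ones from old. Hilbert proved that none of them is complete.

The local theory has been carried over to higher dimensions by soliton methods ([Ten], [FP], [Te]). In particular, Brück, Du, Park and Terng [BDPT] identify the local isometric immersions of $H^n$ in $H^{n+m}$ that have flat, non-degenerate normal bundle with solutions of the partial $G^1_{m,n}$-system, and they construct the Ribaucour transformations of these immersions. The global theory is much less developed. The aim of this paper is to extract global information from the Lax connection.

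We first recall what is known and then state the results.

**• The flat normal bundle problem**

Let $N^k(c)$ be the simply connected $k$-dimensional space form of curvature $c$. Cartan [Ca] showed that a local isometric immersion of $H^n$ in $R^k$ needs $k\ge 2n-1$, and that its normal bundle is flat if $k=2n-1$. Moore [Mo1] conjectured that there is no complete example with $k=2n-1$. He has announced a proof, based on the Gauss–Bonnet formula, in the preprint [Mo2], which is not used here.

The wider question is whether $H^n$ has an isometric immersion with flat normal bundle into any $N^k(c)$ with $c>-1$ ([Br2], [DOV]). To my knowledge it is open even for $H^2$ in $R^4$, a case studied by Aminov [A]. The closest earlier results are these.

- Nikolayevsky [N], following Xavier [X], excluded the hyperbolic manifolds that are not simply connected.
- Bolotov [Bo] excluded bounded mean curvature.
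- Dajczer, Onti and Vlachos [DOV] showed that the second fundamental form must grow exponentially.

The condition on the normal bundle matters: Guimarães [G] has constructed isometric immersions of $H^n$ in $R^{2n}$.

**• Turning of lines of curvature**

Call an isometric immersion $f:H^n\to H^{n+m}$, $n\geq 2$, *admissible* if its normal bundle is flat and $|II(v,v)|$ is bounded away from zero on unit vectors $v$. For $c>-1$, the space $N^k(c)$ is an umbilic hypersurface of $H^{k+1}$ with principal curvature $\sqrt{1+c}$. So every immersion in the problem above becomes admissible when composed with this inclusion.

An admissible immersion has global line of curvature coordinates $x\in R^n$ in which
$$I=\sum_i b_i^2\,dx_i^2,\qquad II=\sum_i b_i\,\xi_i\,dx_i^2 .\tag{1.1}$$
Here the $b_i$ are positive and bounded, and the $\xi_i$ are orthonormal normal fields, the *unit principal normals*. Put $e_i=b_i^{-1}\partial_i$.

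We say that an entire $x_i$-line is *$(\ell,\theta)$-straight* if the following holds for any two of its points with $|\Delta x_i|\le\ell$. After parallel translation along the line, the two values of $e_i$ make an angle at most $\theta$, and so do the two values of $\xi_i$.

**Theorem A.** *Let $f$ be admissible and let $0\le\theta<\pi/2$. There is $\ell>0$ with the following property. For every $i$ and every $r>0$, some solid cylinder of radius $r$ in $R^n$, parallel to the $x_i$-axis, contains no $(\ell,\theta)$-straight $x_i$-line.*

So a condition on a single family of lines of curvature already rules out an immersion (Corollary 5.1). Nothing is assumed about the other $n-1$ families, the codimension, or the growth of $II$. The theorem leaves open the possibility of an immersion in which all $n$ families keep turning, and I have not been able to exclude that.

**• Imaginary spectral parameter**

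Real values of the spectral parameter $\lambda$ give an associated family of immersions into Riemannian space forms. Brander [Br1] observed that other ranges of $\lambda$ give pseudo-Riemannian targets.

We combine this with a standard fact: a complete space-like submanifold of maximal dimension in a pseudo-hyperbolic space is an entire Lipschitz graph (cf. [CTT], [SST]). The Lipschitz bound carries information from a compact set out to infinity. For small imaginary $\lambda$ it forces the whole graph to be nearly horizontal, however fast $II$ grows.

A family of straight lines of curvature would instead confine the graph, at infinity, to two light cones. This contradiction proves Theorem A.

**• Flat tori**

The Ribaucour and Bäcklund transformations of a flat torus are defined on its universal cover. Call one *closed* if the datum defining it descends to the torus (Section 6).

**Theorem B.** *Let a flat $n$-torus be isometrically immersed in $S^{2n-1}$. For every real $s\ne0$, the monodromy of the Lax connection at $\lambda=\pm\sqrt{-1}\,s$ is diagonalizable over $R$, with $2n$ distinct characters. The torus has exactly $2n$ closed Ribaucour transformations and exactly $2^n$ closed Bäcklund transformations with parameter $s$.*

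**• Organization of the paper**

Section 2 sets up the coordinates and the Lax connection. Section 3 studies the space-like associated family. Section 4 proves a lemma on linear ordinary differential equations. Theorem A is proved in Section 5 and Theorem B in Section 6.

## 2. The Lax connection at imaginary parameter

The first proposition is known ([Mo1], [DOV]). We include the short proof.

**2.1 Proposition.** *If $f$ is admissible, there is a diffeomorphism $x:H^n\to R^n$ for which (1.1) holds, with $\xi_1,\dots,\xi_n$ orthonormal and $0<b_i\le\beta$ for some constant $\beta$.*

PROOF. The shape operators commute. So at each point there is an orthonormal basis $e_i$ with $II(e_i,e_j)=\delta_{ij}\eta_i$. The Gauss equation says that $\eta_i\perp\eta_j$ for $i\neq j$, and by assumption $|\eta_i|\ge1/\beta$ for some $\beta$. In particular the $\eta_i$ are distinct. Since $H^n$ is simply connected, the $e_i$ and $\eta_i$ can be chosen smoothly on all of it.

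Let $\omega_i$ be the dual coframe and $\omega_{ij}$ the connection forms. Set $b_i=1/|\eta_i|$, $\xi_i=b_i\eta_i$ and $\phi_i=\omega_i/b_i$. In a parallel normal frame the Codazzi equation reads
$$d(\xi_i\phi_i)+\sum_{j\neq i}\omega_{ij}\wedge\xi_j\phi_j=0 .$$
Its inner product with $\xi_i$ is $d\phi_i=0$, so $\phi_i=dx_i$.

The metric $\sum dx_i^2$ is at least $\beta^{-2}I$, hence complete. So $x$ is a covering map onto $R^n$, and therefore a diffeomorphism. ∎

Identify the normal spaces with $R^m$ by a parallel frame. Let $\epsilon$ be the last basis vector of $R^{m+1}=R^m\oplus R$. For $s\in R$ and a tangent vector $u$, define $S_u:TH^n\to R^{m+1}$ by
$$S_uv=(s\,II(u,v),\ u\cdot v).$$
Then
$$S_{\partial_i}v=(e_i\cdot v)\,Q_i,\qquad Q_i=(s\xi_i,\ b_i).\tag{2.1}$$
Consider the following linear system for a tangent field $Z$ and a map $W$ into $R^{m+1}$:
$$\nabla_uZ=S_u^tW,\qquad dW(u)=S_uZ.\tag{2.2}$$
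Up to a gauge transformation, this is the equation of parallel sections for the Lax connection of the partial $G^1_{m,n}$-system [BDPT, §4] at $\lambda=\pm\sqrt{-1}\,s$, written in real form.

For $V=(Z,W)$ and $V'=(Z',W')$ we write
$$\langle V,V'\rangle=Z\cdot Z'-W\cdot W',\qquad |V|^2=|Z|^2+|W|^2 .$$

**2.2 Proposition.** *System (2.2) has a unique global solution with any prescribed value at a point. For any two solutions, $\langle V,V'\rangle$ is constant. With $L=(s^2+\beta^2)^{1/2}$, every solution satisfies*
$$|V(x)|\le e^{L\sum_j|x_j-y_j|}\,|V(y)|.\tag{2.3}$$

PROOF. Write $S_i=S_{\partial_i}$. The compatibility conditions are, for $i\ne j$,
$$\nabla_iS_j=\nabla_jS_i,\qquad S_jS_i^t=S_iS_j^t,\qquad R(\partial_i,\partial_j)=S_j^tS_i-S_i^tS_j .$$
The first follows from the Codazzi equation and the vanishing of torsion. In the second, both sides are zero because $e_i\perp e_j$. Since $Q_i\cdot Q_j=b_ib_j$, the right side of the third sends $Z$ to
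$$b_ib_j\big((e_i\cdot Z)e_j-(e_j\cdot Z)e_i\big).$$
This is $R(\partial_i,\partial_j)Z$ for curvature $-1$.

Constancy of $\langle V,V'\rangle$ follows by differentiating. Inequality (2.3) follows from $\|S_i\|\le L$. ∎

Fix a point $o$. By evaluation at $o$, we identify the space of solutions with $T_oH^n\oplus R^{m+1}=R^{n,m+1}$. The *pseudo-hyperbolic space* is
$$H^{n,m}=\{X\in R^{n,m+1}:\langle X,X\rangle=-1\}.$$
Let $X_s(x)\in R^{n,m+1}$ be the solution whose value at $x$ is $(0,\epsilon)$. It depends smoothly on $(s,x)$.

**2.3 Proposition.** *The map $X_s:H^n\to H^{n,m}$ is an isometric immersion with $X_s(o)=(0,\epsilon)$. For every solution $V$,*
$$|\langle X_s(x),V\rangle|\le|V(x)|.\tag{2.4}$$
*The image of $X_0$ lies in $T_oH^n\oplus R\epsilon$.*

PROOF. For a solution $V=(Z,W)$, evaluation at $x$ gives
$$\langle X_s(x),V\rangle=-\epsilon\cdot W(x).$$
This proves (2.4). Differentiating gives $\langle dX_s(u),V\rangle=-u\cdot Z(x)$. So $dX_s(u)$ is the solution with value $(-u,0)$ at $x$, and $X_s$ is isometric.

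If $s=0$, the constant vectors $(0,W)$ with $W\perp\epsilon$ are solutions. They are orthogonal to every $X_0(x)$. ∎

## 3. Space-like submanifolds associated to complete solutions

Each point of $H^{n,m}$ can be written
$$(\sinh r\ u,\ \cosh r\ \sigma),\qquad r\ge0,\quad u\in S^{n-1},\quad\sigma\in S^m .$$
Regard $(r,u)$ as polar coordinates on a copy $P$ of hyperbolic $n$-space, with metric $g_P$. This identifies $H^{n,m}$ with $P\times S^m$, and its metric with
$$g_P-\cosh^2r\,|d\sigma|^2.\tag{3.1}$$

The next lemma is standard in the theory of space-like submanifolds (cf. [CTT], [SST]).

**3.1 Lemma.** *Let $M$ be a complete connected Riemannian $n$-manifold with distance $d$, and let $X:M\to H^{n,m}$ be an isometric immersion. Then:*

*(i) The projection $\pi:M\to P$ is a diffeomorphism that does not decrease distances.*

*(ii) $X(M)$ is the graph of a map $\sigma:P\to S^m$ with $\|d\sigma\|<1/\cosh r$.*

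*(iii) $-\langle X(x),X(y)\rangle\ge\cosh d(x,y)$ for all $x,y\in M$.*

PROOF. By (3.1), $\pi^*g_P$ is at least the metric of $M$, so it is complete. Hence $\pi$ is a covering map, and so a diffeomorphism. This proves (i). Statement (ii) says that (3.1) is positive definite on the graph.

For (iii), let $y\ne x$. Apply an element of $O(n,m+1)$ so that $X(x)=(0,\epsilon)$. By (i), the point $X(y)$ has $r>0$. By (ii), the angle between its $\sigma$ and $\epsilon$ is less than
$$\int_0^r\frac{dt}{\cosh t}=\arccos\frac1{\cosh r}.$$
Therefore $-\langle X(x),X(y)\rangle=\cosh r\ (\sigma\cdot\epsilon)>1$. Write this number as $\cosh\rho$ with $\rho>0$.

By Witt's theorem, a further isometry fixing $X(x)$ brings $X(y)$ to a point $(\sinh\rho\ u,\cosh\rho\ \epsilon)$. Part (i), applied to the moved immersion, gives $d(x,y)\le\rho$. ∎

For the rest of this section $f$ is admissible. Let $\sigma_s$ be the map whose graph is $X_s(H^n)$.

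**3.2 Proposition.** *There is $s_0>0$ such that $|\sigma_s-\epsilon|\le1/8$ on all of $P$ whenever $|s|\le s_0$.*

PROOF. Let $B$ be the closed ball of radius $4$ about $o$ in $H^n$. As $s\to0$, the maps $X_s$ converge to $X_0$ uniformly on $B$. By Proposition 2.3 and connectedness, the $S^m$-component of $X_0$ is the constant $\epsilon$. Choose $s_0$ so that the $S^m$-component of $X_s$ is within $1/16$ of $\epsilon$ on $B$ for $|s|\le s_0$.

By Lemma 3.1(i), the part of the graph over $\{r\le4\}$ lies in $X_s(B)$. So $|\sigma_s-\epsilon|\le1/16$ for $r\le4$. By Lemma 3.1(ii), beyond $r=4$ the map $\sigma_s$ moves along each radial ray by at most
$$\int_4^\infty\frac{dr}{\cosh r}<2e^{-4}<\frac1{16}.\qquad ∎$$

**3.3 Theorem.** *Let $|s|\le s_0$, and let $V_1,V_2$ be non-zero solutions of (2.2) with $\langle V_j,V_j\rangle=0$. Then $|V_1(x)|\,|V_2(x)|$ is unbounded on $H^n$.*

PROOF. Scale $V_j$ so that $V_j(o)=(u_j,v_j)$, where $u_j$ and $v_j$ are unit vectors. Take a great circle of $S^{n-1}$ through $u_1$ and $u_2$.

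The set of $t\in[0,2\pi]$ for which $\cos t$ lies in a given interval of length $1/2$ has measure at most $2\arccos(1/2)=2\pi/3$. Two such sets cannot cover a circle. So there is $u$ on this great circle with
$$|u\cdot u_j-\epsilon\cdot v_j|\ge\tfrac14,\qquad j=1,2 .$$

Let $x_r\in H^n$ be the point for which $X_s(x_r)$ lies over $(r,u)$. Then
$$\frac{\langle X_s(x_r),V_j\rangle}{\cosh r}=\tanh r\ (u\cdot u_j)-\sigma_s(r,u)\cdot v_j .$$
By Proposition 3.2, the right side has absolute value at least $1/16$ for large $r$. By (2.4), both $|V_1(x_r)|$ and $|V_2(x_r)|$ tend to infinity. ∎

## 4. Invariant cones

Along a line of curvature, system (2.2) has the form
$$Z'=(q\cdot W)\,p,\qquad W'=(p\cdot Z)\,q,\tag{4.1}$$
where $p:R\to R^n$ and $q:R\to R^{m+1}$ are continuous. The form $\langle\ ,\ \rangle$ is constant on pairs of solutions.

We show that (4.1) has a distinguished decaying solution at each end, provided that $p$ and $q$ make only acute turns over long intervals. The uniqueness step is Birkhoff's cone contraction argument [Bi].

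**4.1 Lemma.** *Let $0<\delta\le1$, and set $\eta=\delta^2/8$, $T=\eta^{-2}$ and $t_k=kT$ for integers $k$. Suppose that $|p|,|q|\le1$ and that*
$$p(t)\cdot p(t')\ge\delta,\qquad q(t)\cdot q(t')\ge\delta\qquad\text{whenever }|t-t'|\le2T .$$
*Then (4.1) has non-zero solutions $V^+$ and $V^-$ such that:*

*(i) $\langle V^+,V^+\rangle=\langle V^-,V^-\rangle=0$.*

*(ii) If a solution $V$ is not a multiple of $V^\pm$, then $|V(t_k)|/|V^\pm(t_k)|\to\infty$ as $k\to\pm\infty$.*

*(iii) $\eta\,|V^+(t_k)|\,|V^-(t_k)|\le|\langle V^+,V^-\rangle|$ for all $k$.*

PROOF. For $a>0$, let $K_k(a)$ be the set of vectors $V=(Z,W)$ such that
$$p(t)\cdot Z\ge a|V|\quad\text{and}\quad q(t)\cdot W\ge a|V|\qquad\text{for }|t-t_k|\le T .$$
It is a closed convex cone, and $K_k(a)\cap-K_k(a)=\{0\}$. The cone $K_k(\eta)$ contains the non-zero vector $(p(t_k),q(t_k))$. The triangle inequality gives
$$V\in K_k(2\eta),\quad|U|\le\tfrac\eta2|V|\quad\Longrightarrow\quad V+U\in K_k(\eta).\tag{4.2}$$

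*Step 1. If a solution has $V(t_k)\in K_k(\eta)$, then $V(t_{k+1})\in K_{k+1}(2\eta)$ and $|V(t_{k+1})|\ge7|V(t_k)|$.*

We may assume $|V(t_k)|=1$. On $[t_k,t_{k+1}]$ put
$$\varphi=p\cdot Z,\qquad\psi=q\cdot W,\qquad\alpha(t)=\int_{t_k}^t\psi,\qquad\gamma(t)=\int_{t_k}^t\varphi .$$
Then
$$V(t)=V(t_k)+\Big(\int_{t_k}^t\psi\,p,\ \int_{t_k}^t\varphi\,q\Big).\tag{4.3}$$
As long as $\varphi$ and $\psi$ remain non-negative, (4.3) gives
$$\eta+\delta\alpha\le\varphi\le1+\alpha,\qquad\eta+\delta\gamma\le\psi\le1+\gamma .$$
So $\varphi,\psi\ge\eta$ on the whole interval, and these inequalities hold throughout it.

They imply $(1+\alpha)\alpha'\ge\delta\gamma\gamma'$. Integrating gives $(1+\alpha)^2\ge\delta\gamma^2$, and hence $\gamma\le(1+\alpha)/\delta$.

From now on evaluate at $t_{k+1}$. There $\alpha,\gamma\ge\eta T=8/\delta^2$, and
$$|V|\le1+\alpha+\gamma\le\frac{2(1+\alpha)}{\delta}.$$
For $|t-t_{k+1}|\le T$, formula (4.3) gives
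$$p(t)\cdot Z\ \ge\ \delta\alpha-1\ \ge\ \tfrac\delta2(1+\alpha)\ \ge\ 2\eta|V| .$$
The inequality for $q(t)\cdot W$ follows by symmetry. Finally $|V|\ge\delta\alpha-1\ge7$.

*Step 2. Construction of $V^-$.*

For each $j>0$, take a solution with value in $K_{-j}(\eta)$ at $t_{-j}$, scaled to have norm $1$ at $t=0$. A subsequence converges to a non-zero solution $V^-$. By Step 1, $V^-(t_k)\in K_k(2\eta)$ for all $k$, and $|V^-(t_k)|\to0$ as $k\to-\infty$. So the constant $\langle V^-,V^-\rangle$ is zero.

*Step 3. Property (ii) for $V^-$.*

Let $V$ be a solution, and set
$$u_k=\min\{u:(uV^--V)(t_k)\in K_k(\eta)\},\qquad l_k=\max\{l:(V-lV^-)(t_k)\in K_k(\eta)\}.$$
These numbers exist by (4.2) and because the cone is closed and contains no line. Put $d_k=u_k-l_k$.

The solutions $u_kV^--V$ and $V-l_kV^-$ have sum $d_kV^-$, and their values at $t_k$ lie in $K_k(\eta)$. So $d_k\ge0$, with equality only if $V$ is a multiple of $V^-$. Also, by (4.2),
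$$d_k\le\frac4\eta\,\frac{|V(t_k)|}{|V^-(t_k)|}.\tag{4.4}$$

At $t_{k+1}$ both of these solutions lie in $K_{k+1}(2\eta)$, and one of them has norm at least $\frac12d_k|V^-(t_{k+1})|$. By (4.2), we can subtract $\frac\eta4d_kV^-$ from that one without leaving $K_{k+1}(\eta)$. Hence
$$d_{k+1}\le(1-\eta/4)\,d_k .$$
If $V$ is not a multiple of $V^-$, then $d_0>0$, so $d_k\to\infty$ as $k\to-\infty$. Now (4.4) gives (ii).

*Step 4. Construction of $V^+$ and proof of (iii).*

If $(Z(t),W(t))$ solves (4.1) with coefficients $p(-t),q(-t)$, then $(-Z(-t),W(-t))$ solves it with coefficients $p(t),q(t)$. Applying Steps 2 and 3 to the reversed coefficients therefore gives a solution $V^+=(Z^+,W^+)$ that satisfies (i) and (ii), with
$$(-Z^+,W^+)(t_k)\in K_k(2\eta)\qquad\text{for all }k .$$

Fix $k$, scale $V^-$ so that $|V^-(t_{k-1})|=1$, and use (4.3) for $V^-$ on $[t_{k-1},t_k]$. Since $\eta(\alpha+\gamma)\ge2$, we obtain at $t_k$
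$$-\langle V^+,V^-\rangle=(-Z^+)\cdot Z^-+W^+\cdot W^-\ \ge\ \big(2\eta(\alpha+\gamma)-1\big)|V^+|\ \ge\ \eta(1+\alpha+\gamma)|V^+| .$$
As $|V^-(t_k)|\le1+\alpha+\gamma$, this proves (iii). ∎

## 5. Turning of lines of curvature

**Proof of Theorem A.** Take $s=s_0$ from Proposition 3.2. Set
$$L=(s^2+\beta^2)^{1/2},\qquad\delta=\frac{s^2\cos\theta}{L^2}.$$
Let $\eta$ and $T$ be as in Lemma 4.1, and put $\ell=2T/L$.

Suppose the conclusion fails for some $i$ and $r$. Then every point of $R^n$ is within distance $r$ of an $(\ell,\theta)$-straight $x_i$-line. Call these lines straight for short.

Along a straight line, trivialize the tangent bundle by parallel translation and use the parameter $t=Lx_i$. By (2.1), system (2.2) becomes (4.1) with $p=e_i$ and $q=Q_i/L$. Both have length at most $1$. For $|t-t'|\le2T$ we have
$$p(t)\cdot p(t')\ge\cos\theta\ge\delta,\qquad q(t)\cdot q(t')=\frac{s^2\,\xi_i(t)\cdot\xi_i(t')+b_i(t)b_i(t')}{L^2}\ge\delta .$$
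So Lemma 4.1 gives solutions $V^\pm$ along the line. By Proposition 2.2 they extend uniquely to solutions of (2.2) on $H^n$.

We claim that, up to scale, these extensions do not depend on the straight line. Let $\tilde V^+$ come from a second straight line, and suppose it is not a multiple of $V^+$. By Lemma 4.1(ii), at the parameter values $t_k$ with $k\to+\infty$, the ratio $|\tilde V^+|/|V^+|$ tends to infinity on the first line and to zero on the second. But points of the two lines with the same parameter differ by a fixed vector of $R^n$. By (2.3), the two ratios differ by a bounded factor, which is a contradiction. The same argument applies to $V^-$.

Fix these two global solutions. Inequality (iii) of Lemma 4.1 is unchanged by scaling, so
$$|V^+(x)|\,|V^-(x)|\le\eta^{-1}|\langle V^+,V^-\rangle|$$
at every point with parameter $t_k$ on every straight line. The right side is a constant. Every point of $R^n$ is within distance $r+T/L$ of such a point. So by (2.3), $|V^+|\,|V^-|$ is bounded on $H^n$.

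Both solutions are null by Lemma 4.1(i). This contradicts Theorem 3.3. ∎

**5.1 Corollary.** *Let $n\ge2$ and $c>-1$. In no codimension is there an isometric immersion of $H^n$ in $N^k(c)$ with flat normal bundle that satisfies either of the following conditions for a single index $i$. Here $e_i$, $\xi_i$ and $x_i$ refer to the composition with $N^k(c)\subset H^{k+1}$.*

*(i) There is $\theta<\pi/2$ such that, for each $\ell>0$, neither $e_i$ nor $\xi_i$ turns by more than $\theta$ between the end points of any $x_i$-arc with $|\Delta x_i|\le\ell$ that lies outside some compact set depending on $\ell$.*

*(ii) $|\nabla_{\partial_i}e_i|+|\nabla^\perp_{\partial_i}\xi_i|$ tends to zero at infinity.*

PROOF. Condition (ii) implies (i) for any positive $\theta$. Assume (i), and take $\ell$ from Theorem A. Every $x_i$-line that misses a certain compact set is $(\ell,\theta)$-straight. Every cylinder of sufficiently large radius contains such a line. This contradicts Theorem A. ∎

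In the notation of [BDPT, §4], condition (ii) concerns only the $i$-th row and column of $F$ and the $i$-th column of $G$. Condition (i) places no bound on these entries.

## 6. Closed Ribaucour and Bäcklund transformations

Let $f:M=R^n/\Lambda\to S^{2n-1}$ be an isometric immersion of a flat torus. Let $\nu M$, $II$ and $A$ be its normal bundle, second fundamental form and shape operator as a submanifold of $R^{2n}$. By Cartan's theorem ([Ca], [Mo1]), $\nu M$ is flat. The unit normal field $\epsilon=-f$ is parallel, and $II(u,v)\cdot\epsilon=u\cdot v$.

For real $s\ne0$, consider the following system for sections $(Z,W)$ of $TM\oplus\nu M$:
$$\nabla_uZ=sA_Wu,\qquad\nabla^\perp_uW=s\,II(u,Z).\tag{6.1}$$
As in Proposition 2.2, its compatibility conditions follow from the Gauss, Codazzi and Ricci equations, now with $R=0$ and $R^\perp=0$. So (6.1) defines a flat connection preserving $|Z|^2-|W|^2$, with monodromy
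$$\rho_s:\Lambda\to O(n,n).$$
In principal frames, (6.1) is the system for $(\tilde W,\tilde Z)$ in [BDPT, §9]. It is the Lax connection of the $G_{n,n}$-system at $\lambda=\pm\sqrt{-1}\,s$.

The transformations with parameter $s$ in [BDPT, §§10, 14] have the following description on the universal cover.

- A *Ribaucour transformation* is given by a parallel null line, spanned by $(Z,W)$. The transform is $f-2(f\cdot\zeta)\,\zeta/|\zeta|^2$, where $\zeta=W-sZ$.
- A *Bäcklund transformation* is given by a parallel totally null subbundle of rank $n$. Such a subbundle is the graph of an isometry $B:\nu M\to TM$, and the transform is $(sf+Bf)/\sqrt{1+s^2}$.

**6.1 Definition.** A transformation is *closed* if its subbundle is invariant under $\rho_s(\Lambda)$. The transform is then a smooth map of the torus, which may have singular points.

**Proof of Theorem B.** On the universal cover, let $X(y)$ be the solution of (6.1) whose value at $y$ is $(0,\epsilon)$. The computation in Proposition 2.3 shows that $dX(u)$ is the solution with value $(-su,0)$ at $y$. So $X$ is an isometric immersion of $R^n$, with its metric multiplied by $s^2$, into $H^{n,n-1}$. It satisfies $X(y+\gamma)=\rho_s(\gamma)X(y)$ for $\gamma\in\Lambda$. Lemma 3.1(iii) gives
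$$\|\rho_s(\gamma)\|\ge\cosh(s|\gamma|).\tag{6.2}$$

Since $\Lambda$ is abelian, the complexified representation is a sum of generalized eigenspaces with characters $\chi$. Group them according to the linear form $w=\log|\chi|$ on $\Lambda\otimes R=R^n$. Conjugate characters give the same form, so we obtain a real invariant decomposition
$$R^{n,n}=\bigoplus_wE_w .$$
Because $\rho_s$ preserves the inner product, $E_w\perp E_{w'}$ unless $w+w'=0$. By non-degeneracy, $\dim E_w=\dim E_{-w}$.

Apply (6.2) to the multiples of $\gamma$. The spectral radius formula gives
$$\max_ww(\gamma)\ge|s|\,|\gamma|\qquad\text{for }\gamma\in\Lambda .$$
By homogeneity and continuity this holds for all $\gamma\in R^n$. So the forms $w$ span the dual of $R^n$.

Hence these forms include $2n$ distinct forms $\pm w_1,\dots,\pm w_n$, with $w_1,\dots,w_n$ linearly independent. The total dimension is $2n$. So there are no others, and each $E_{\pm w_j}$ is a null line. This proves that $\rho_s$ is diagonalizable over $R$ with distinct characters.

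Every invariant subspace is therefore a sum of some of these lines. In particular there are exactly $2n$ invariant null lines. A sum of these lines is totally null exactly when it contains no pair $E_{w_j},E_{-w_j}$. So there are exactly $2^n$ invariant totally null $n$-planes. ∎
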